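\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{fthm}{Theorem}[section]
\newtheorem{flemma}{Lemma}[section]
\newtheorem{fprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{fdefi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Convexity of General Inverse $\sigma_k$ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Lin's theorem that a component of a level set of $\lambda_1\cdots\lambda_n-\sum_{k=0}^{n-1}c_k\sigma_k(\lambda)$ lying in a translate of the positive orthant is convex, whatever the signs of the $c_k$. The proof replaces two coordinates by a shifted geometric mean. This operation preserves the polynomial and is concave, so it moves any counterexample to the diagonal, where there is none. The same operation shows that all principal curvatures of the level set are positive, as Lin conjectured.
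\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold $(M,\omega)$ of complex dimension $n$, a \emph{general inverse $\sigma_k$ equation} asks for a closed real $(1,1)$-form $\chi$ in a given class such that
\[
\chi^n=\sum_{k=0}^{n-1}c_k\binom nk\chi^k\wedge\omega^{n-k}.
\]
The complex Monge--Amp\`ere equation solved by Yau \cite{Yau}, the J-equation of Donaldson \cite{Don}, and the deformed Hermitian--Yang--Mills (dHYM) equation studied by Collins--Jacob--Yau \cite{CJY} are of this type. At each point, the equation says that the eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ of $\omega^{-1}\chi$ form a zero of
\begin{equation}\label{eq:f}
f(\lambda)=\lambda_1\cdots\lambda_n-\sum_{k=0}^{n-1}c_k\sigma_k(\lambda),\qquad c_k\in\R,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric polynomial and $\sigma_0=1$. The a priori estimates require the relevant branch of $\{f=0\}$ to be convex, that is, to bound a convex set. For non-negative $c_k$ this goes back to Fang--Lai--Ma \cite{FLM} and Collins--Sz\'ekelyhidi \cite{CS}, and for the supercritical dHYM equation to Yuan \cite{Yuan}. Lin \cite{Lin} proved it for coefficients of arbitrary sign under the following condition. His theorem is used in the solvability theorem of \cite{LinSolv} and in the numerical criteria of Fu--Li--Zhang--Zhang \cite{FLZZ}.

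\begin{fdefi}[$\Upsilon$-stableness. Lin \cite{Lin}]
Let $\Gamma_n$ be the open positive orthant of $\R^n$. A connected component $\Gamma^n_f$ of $\{f>0\}$ is \emph{$\Upsilon$-stable} if it lies in a translate of $\Gamma_n$. Write $\Gamma^k_f\subset\R^k$ for its projection to the first $k$ coordinates, and $\Upsilon_1$ for the set of points all of whose permutations lie in $\Gamma^{n-1}_f\times\R$. An $\Upsilon$-stable component is \emph{strictly $\Upsilon$-stable} if $\partial\Gamma^n_f\subset\Upsilon_1$.
\end{fdefi}

Our purpose is to give a simple proof of the following result.

\begin{fthm}[Convexity]\label{T:main}
Let $n\ge2$ and let $\Gamma^n_f$ be $\Upsilon$-stable.
\begin{enumerate}
\item[(i)] $\Gamma^n_f$ is convex.
\item[(ii)] If $\Gamma^n_f$ is strictly $\Upsilon$-stable, then $\partial\Gamma^n_f$ is the graph, over the convex set $\Gamma^{n-1}_f$, of a function whose Hessian is everywhere positive-definite. In particular, the closure of $\Gamma^n_f$ is strictly convex.
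\end{enumerate}
\end{fthm}

Part (i) contains \cite[Theorem 1.1]{Lin}. Lin also states his theorem under two other hypotheses, one in the abstract and one in Theorem 3.1 of \cite{Lin}, where strict convexity is obtained. To cover these forms without quoting his lemmas, we reprove that the hypotheses are equivalent \cite[Theorem 2.3 and Proposition 2.9]{Lin}.

\begin{fdefi}[Right-Noetherian polynomial. Lin \cite{Lin}]
A real polynomial $r(x)$ of degree $n$ is \emph{right-Noetherian} if each of $r,r',\dots,r^{(n-1)}$ has a real root, and the largest real roots $x_k$ of $r^{(k)}$ satisfy $x_0\ge x_1\ge\cdots\ge x_{n-1}$. It is \emph{strictly right-Noetherian} if in addition $x_0>x_1$.
\end{fdefi}

\begin{fthm}[Equivalent hypotheses]\label{T:equiv}
Let $n\ge2$ and $r_f(x)=f(x,\dots,x)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\{f>0\}$ has a strictly $\Upsilon$-stable component $\Gamma^n_f$.
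\item[(b)] $r_f$ is strictly right-Noetherian.
\item[(c)] Some connected component $\Sigma$ of $\{f=0\}$ lies in a translate of $\Gamma_n$.
\end{enumerate}
In this case $\Sigma=\partial\Gamma^n_f$. Conditions \textup{(a)} and \textup{(b)} remain equivalent if ``strictly'' is deleted from both.
\end{fthm}

Under (b), the positivity of the Hessian in Theorem~\ref{T:main}(ii) is \cite[Conjecture 1.1]{Lin}. It was known for the dHYM equation in dimensions three and four \cite{Pin,LindHYM}, and in general along the curve $\lambda_1=\dots=\lambda_{n-1}$ \cite[Lemma 3.3]{Lin}. We are not aware of an earlier proof of the full conjecture.

We know of two earlier proofs of the convexity. Lin's proof rests on a monotonicity theorem for $r_fr_f''/(r_f')^2$, a comparison theorem for root sequences, a reduction to generic coefficients, and a study of an extremal problem at its critical points and at infinity. Fang--Ma \cite[Theorem 1.4(2)]{FMideal} gave a different proof within their theory of G\aa rding polynomials \cite{FMgarding}. They realize right-Noetherian polynomials as volumes of Pitman--Stanley polytopes, apply the Brunn--Minkowski inequality, establish quotient concavity, and deduce a polarization theorem. Their results go well beyond \eqref{eq:f}, and we do not reprove them in that generality.

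The proof below uses only induction on $n$, the inequality $2\sqrt{\alpha\beta}\le\alpha+\beta$, and the existence of a minimum. As a function of its last two variables $a,b$, the polynomial $f$ depends only on a product $(a-p)(b-p)$, where $p$ is a function of the other variables. Hence $f$ is unchanged when $a$ and $b$ are both replaced by
\[
s=p+\sqrt{(a-p)(b-p)}.
\]
The induction hypothesis says that $p$ is convex, and this makes $s$ concave in all $n$ variables. So the replacement turns a pair of points violating convexity into another such pair. It also lowers the sum of the coordinates unless $a=b$. A violating pair with the smallest sum must therefore lie on the diagonal, which is absurd.

Equalizing two variables at a time is an old device. It gives a classical proof of the inequality of arithmetic and geometric means \cite[Chapter II]{HLP}, and a repeated two-variable symmetrization gives a proof of the Grace--Walsh--Szeg\H{o} theorem (see \cite{BB,Wag}). Lin also locates several extrema on the diagonal, by Lagrange multipliers, and his induction also uses the convexity of $p$. The elementary facts in Section~\ref{sec:2.1}, and the argument with rays that proves them, are from \cite[Section 2.2]{Lin}. What we add is the concavity of $s$ and its use on two points at once.

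The paper is arranged as follows. Section~\ref{sec:2.1} describes $\Upsilon$-stable components, Section~\ref{sec:2.2} introduces the symmetrization, and Section~\ref{sec:2.3} proves Theorem~\ref{T:equiv}. Section~\ref{sec:3} proves Theorem~\ref{T:main} and is independent of Section~\ref{sec:2.3}. Section~\ref{sec:4} records two consequences.

\section{Preliminaries}

We write $\one=(1,\dots,1)$, $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$, and $f_i=\partial f/\partial\lambda_i$. Inequalities between vectors are coordinatewise. A set is \emph{bounded below} if it lies in a translate of $\Gamma_n$, and \emph{symmetric} if it is invariant under permutations of the coordinates. The polynomial $f$ is symmetric and affine in each variable, and $f_n(\lambda')$ again has the form \eqref{eq:f}, in $n-1$ variables. When $n=1$, we regard $f_1=1$ as a function on the point $\Gamma^0_f=\R^0$.

Since $f$ vanishes on the boundary of any component of $\{f>0\}$, the subsets of that component on which $f\ge\eta$ or $f=\eta$ are closed in $\R^n$ for every $\eta>0$.

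\subsection{$\Upsilon$-Stable Components}\label{sec:2.1}

\begin{flemma}\label{L:up}
Let $C$ be a component of $\{f\ne0\}$ that is bounded below. Then $f,f_1,\dots,f_n$ are positive on $C$, and
\begin{equation}\label{eq:up}
\lambda\in C,\quad \mu\ge\lambda\quad\Longrightarrow\quad\mu\in C.
\end{equation}
There is at most one such component, and it is symmetric.
\end{flemma}

\begin{proof}
Let $\epsilon=\pm1$ be the sign of $f$ on $C$, and let $\lambda\in C$. If $\epsilon f_i(\lambda)\le0$, then $\epsilon f$ stays positive on the ray $\{\lambda-te_i:t\ge0\}$. This ray then lies in $C$, which is impossible. So $\epsilon f_i>0$ on $C$, and the opposite rays lie in $C$. This gives \eqref{eq:up}. In particular $x\one\in C$ for all large $x$, which forces $\epsilon=1$ and determines $C$. Uniqueness implies symmetry.
\end{proof}

\begin{flemma}\label{L:graph}
Let $\Gamma^n_f$ be $\Upsilon$-stable and put $\varphi(\lambda')=-f(\lambda',0)/f_n(\lambda')$. Then $\Gamma^{n-1}_f$ is the $\Upsilon$-stable component of $\{f_n>0\}$, and
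\[
\Gamma^n_f=\{\lambda:\lambda'\in\Gamma^{n-1}_f,\ f(\lambda)>0\}=\{\lambda:\lambda'\in\Gamma^{n-1}_f,\ \lambda_n>\varphi(\lambda')\}.
\]
\end{flemma}

\begin{proof}
By Lemma~\ref{L:up}, the connected set $\Gamma^{n-1}_f$ lies in a component $D$ of $\{f_n>0\}$. Over $D$ we have $f=f_n\cdot(\lambda_n-\varphi)$. Thus $\{\lambda:\lambda'\in D,\ \lambda_n>\varphi(\lambda')\}$ is a connected subset of $\{f>0\}$ containing $\Gamma^n_f$, so it equals $\Gamma^n_f$. Projecting gives $D=\Gamma^{n-1}_f$, which is bounded below.
\end{proof}

\subsection{Symmetrization in Two Variables}\label{sec:2.2}

Let $n\ge2$, let $\Gamma^n_f$ be $\Upsilon$-stable, and write $\lambda=(\xi,a,b)$ with $\xi\in\R^{n-2}$. By Lemma~\ref{L:graph}, applied twice, the coefficient $A(\xi)$ of $ab$ in $f$ is positive on $\Gamma^{n-2}_f$. Since $f$ is symmetric and affine in $a$ and $b$, there are smooth functions $p,\delta$ on $\Gamma^{n-2}_f$ with
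\begin{equation}\label{eq:hyp}
f(\xi,a,b)=A(\xi)\Bigl[\bigl(a-p(\xi)\bigr)\bigl(b-p(\xi)\bigr)-\delta(\xi)\Bigr].
\end{equation}
Then $f_n=A\cdot(a-p)$, so Lemma~\ref{L:graph} for $f_n$ gives
\begin{equation}\label{eq:epi}
\Gamma^{n-1}_f=\{(\xi,a):\xi\in\Gamma^{n-2}_f,\ a>p(\xi)\}.
\end{equation}
Let $U$ be the set of $(\xi,a,b)$ such that both $(\xi,a)$ and $(\xi,b)$ lie in $\Gamma^{n-1}_f$. It is open and bounded below. By symmetry, $\Gamma^n_f\subset\Upsilon_1\subset U\subset\Gamma^{n-1}_f\times\R$, so Lemma~\ref{L:graph} yields
\begin{equation}\label{eq:U}
\Gamma^n_f=U\cap\{f>0\}.
\end{equation}
If $\Gamma^n_f$ is strictly $\Upsilon$-stable, then $\partial\Gamma^n_f\subset U\cap\{f=0\}\subset\operatorname{graph}\varphi\subset\partial\Gamma^n_f$, where the graph is taken over $\Gamma^{n-1}_f$. In that case
\begin{equation}\label{eq:bdry}
\partial\Gamma^n_f=U\cap\{f=0\}=\operatorname{graph}\varphi.
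\end{equation}

Define a smooth map $T\colon U\to U$ by
\[
T(\xi,a,b)=(\xi,s,s),\qquad s=p(\xi)+\sqrt{\bigl(a-p(\xi)\bigr)\bigl(b-p(\xi)\bigr)}.
\]
By \eqref{eq:hyp} and \eqref{eq:U},
\begin{equation}\label{eq:inv}
f\circ T=f,\qquad\text{and}\qquad \lambda\in\Gamma^n_f\iff T\lambda\in\Gamma^n_f\quad(\lambda\in U).
\end{equation}

\begin{flemma}[Concavity]\label{L:concave}
If $\Gamma^{n-1}_f$ is convex, then $U$ is convex and $s$ is concave on $U$. Consequently,
\begin{equation}\label{eq:conc}
(1-t)T\lambda+tT\mu\le T\bigl((1-t)\lambda+t\mu\bigr)\qquad(\lambda,\mu\in U,\ 0\le t\le1).
\end{equation}
\end{flemma}

\begin{proof}
The set $U$ is convex by its definition, and $p$ is convex by \eqref{eq:epi}. Since $2\sqrt{\alpha\beta}=\min_{\theta>0}(\theta\alpha+\theta^{-1}\beta)$ for $\alpha,\beta>0$,
\[
2s=\min_{\theta>0}\bigl\{\theta a+\theta^{-1}b-(\theta+\theta^{-1}-2)\,p(\xi)\bigr\}.
\]
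As $\theta+\theta^{-1}\ge2$, this is a minimum of concave functions.
\end{proof}

\begin{flemma}[Reduction to the diagonal]\label{L:diag}
Let $E\subset U^k$ be non-empty and closed in $(\R^n)^k$. Suppose that $E$ is mapped into itself when $T$, or any permutation of the coordinates, is applied to all $k$ points simultaneously. Then $E$ contains a tuple of the form $(y_1\one,\dots,y_k\one)$.
\end{flemma}

\begin{proof}
Since $E$ is closed and bounded below, the sum of all $nk$ coordinates attains its minimum on $E$. We have $2s\le a+b$, with equality only if $a=b$. So in a minimizing tuple, the last two coordinates of each point agree. A simultaneous permutation of a minimizer is a minimizer, so any two coordinates of each point agree.
\end{proof}

\subsection{Right-Noetherian Polynomials and Level Sets}\label{sec:2.3}

Note that $r_{f_n}=r_f'/n$. If $\Gamma^n_f$ is $\Upsilon$-stable, then $\{x:x\one\in\Gamma^n_f\}$ is an open half-line by \eqref{eq:up}. The polynomial $r_f$ is positive on it and vanishes at its endpoint. Therefore $r_f$ has a largest real root $x_0$, and
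\begin{equation}\label{eq:x0}
x\one\in\Gamma^n_f\iff x>x_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
We treat the strict and non-strict versions of (a) and (b) together.

(a)$\Rightarrow$(b). Apply \eqref{eq:x0} to $\Gamma^n_f,\Gamma^{n-1}_f,\dots,\Gamma^1_f$. Each set projects onto the next, so $x_0\ge\dots\ge x_{n-1}$. In the strict case $x_0\one\in\partial\Gamma^n_f\subset\Gamma^{n-1}_f\times\R$, so $x_0>x_1$.

(b)$\Rightarrow$(a). Write $f(\lambda)=\lambda_ng(\lambda')+h(\lambda')$, where $g=f_n$. By induction on $n$ in the non-strict version, which is trivial in one variable, $\{g>0\}$ has an $\Upsilon$-stable component $D$. We claim that
\begin{equation}\label{eq:claim}
h\le h(x_1\one)=r_f(x_1)\quad\text{on }\partial D.
\end{equation}
The equality holds because $g(x_1\one)=0$. If $n=2$, then $\partial D=\{x_1\}$ and the claim follows.

For $n\ge3$, let $A,p,\delta,U,T$ be the objects of Section~\ref{sec:2.2} for $g$. We have $\delta\ge0$. Otherwise $g(\xi,p+1,p)>0$, and by Lemma~\ref{L:graph} this point would lie in $D$, although it is not in $U$. The function $f(\xi,p+\alpha,p+\beta,p+\gamma)$ is symmetric and affine in each of $\alpha,\beta,\gamma$, and its $\gamma$-derivative is $A\cdot(\alpha\beta-\delta)$. Hence, for some function $B$,
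\[
f(\xi,p+\alpha,p+\beta,p+\gamma)=A\cdot\bigl(\alpha\beta\gamma-\delta(\alpha+\beta+\gamma)\bigr)+B(\xi).
\]
The map $T$ preserves $\alpha\beta$ and does not increase $\alpha+\beta$. Taking $\gamma=-p$ gives $h\circ T\ge h$. For $\nu\in D$, we may therefore apply Lemma~\ref{L:diag} to the subset of $D$ where $g=g(\nu)$ and $h\ge h(\nu)$. This gives $x>x_1$ with
\[
r_f'(x)=ng(\nu),\qquad h(\nu)\le h(x\one).
\]
Let $\nu$ tend to a point of $\partial D$. Then $r_f'(x)\to0$, so $x\to x_1$, because $r_f'$ is positive on $(x_1,\infty)$ and tends to infinity. This proves \eqref{eq:claim}.

Since $r_f$ is strictly increasing on $[x_1,\infty)$, we get $f\le r_f(x_1)\le r_f(x_0)=0$ on $\partial D\times\R$. So $f$ vanishes on the boundary of the connected open set $C=\{\lambda:\lambda'\in D,\ \lambda_n>-h/g\}$, and $C$ is a component of $\{f>0\}$. It meets the diagonal, so it is symmetric. Its first coordinate is bounded below, so it is $\Upsilon$-stable. If $x_0>x_1$, then $f<0$ on $\partial D\times\R$. Hence $\partial C\subset D\times\R$, and $\partial C\subset\Upsilon_1$ by symmetry.

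(a)$\Rightarrow$(c). By \eqref{eq:bdry}, $\partial\Gamma^n_f=(\Gamma^{n-1}_f\times\R)\cap\{f=0\}$ is connected, and it is both open and closed in $\{f=0\}$. It is also bounded below.

(c)$\Rightarrow$(a). We have $f_n\ne0$ on $\Sigma$, since otherwise $\Sigma$ would contain a line. Let $D$ be the component of $\{f_n\ne0\}$ containing the projection of $\Sigma$. The graph of $\varphi=-f(\lambda',0)/f_n$ over $D$ is a connected subset of $\{f=0\}$ containing $\Sigma$, so it equals $\Sigma$. Thus $D$ is bounded below, and $f_n>0$ on $D$ by Lemma~\ref{L:up}. Since $\Sigma$ is closed and bounded below, $\varphi\to+\infty$ at each point of $\partial D$. So the open region above the graph has boundary $\Sigma$, and it is an $\Upsilon$-stable component of $\{f>0\}$. Finally $\Sigma\subset D\times\R$, and $\Sigma\subset\Upsilon_1$ by symmetry.
\end{proof}

\section{Convexity of General Inverse $\sigma_k$ Equations}\label{sec:3}

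\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
We use induction on $n$. In one variable the component is a half-line. For $n\ge2$, the set $\Gamma^{n-1}_f$ is convex by Lemma~\ref{L:graph} and the induction hypothesis, so Lemma~\ref{L:concave} applies. If $\Gamma^n_f$ is not convex, then for some $t\in(0,1)$ and $\eta>0$ the set
\[
E=\bigl\{(\lambda,\mu)\in\Gamma^n_f\times\Gamma^n_f:\ f(\lambda)\ge\eta,\ f(\mu)\ge\eta,\ (1-t)\lambda+t\mu\notin\Gamma^n_f\bigr\}
\]
is non-empty. It is closed and invariant under simultaneous permutations.

Let $(\lambda,\mu)\in E$ and $m=(1-t)\lambda+t\mu$. Then $m\in U\setminus\Gamma^n_f$, so $Tm\notin\Gamma^n_f$ by \eqref{eq:inv}. By \eqref{eq:conc} and \eqref{eq:up}, the point $(1-t)T\lambda+tT\mu\le Tm$ is not in $\Gamma^n_f$ either. Together with \eqref{eq:inv}, this shows that $(T\lambda,T\mu)\in E$.

By Lemma~\ref{L:diag}, $E$ contains a pair $(x\one,y\one)$. But $(1-t)x\one+ty\one\ge\min\{x,y\}\one$ lies in $\Gamma^n_f$ by \eqref{eq:up}, a contradiction.
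\end{proof}

The second part is the infinitesimal form of the same argument.

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
By (i), $\Gamma^{n-1}_f$ is convex, so $s$ is concave. Let $Z$ be the set of $\lambda\in\partial\Gamma^n_f$ for which there is a vector $v\ne0$ with
\begin{equation}\label{eq:bad}
Df_\lambda(v)=0,\qquad D^2f_\lambda(v,v)\ge0.
\end{equation}
We show that $Z$ is empty. It is symmetric, and it is closed because $v$ may be taken of unit length.

Let $\lambda=(\xi,a,b)\in Z$, let $v$ satisfy \eqref{eq:bad}, and put $w=DT_\lambda(v)$. By \eqref{eq:bdry} and \eqref{eq:inv}, $T\lambda\in\partial\Gamma^n_f$. Differentiating $f=f\circ T$ gives $Df_{T\lambda}(w)=0$ and
\[
0\le D^2f_\lambda(v,v)=D^2f_{T\lambda}(w,w)+2A\cdot(s-p)\,D^2s_\lambda(v,v)\le D^2f_{T\lambda}(w,w).
\]
Moreover $w\ne0$. Indeed, if $w=0$, then $v=(0,\dots,0,v_{n-1},v_n)$, and $Df_\lambda(v)=0$ reads $(b-p)v_{n-1}+(a-p)v_n=0$. This forces $D^2f_\lambda(v,v)=2Av_{n-1}v_n<0$, contrary to \eqref{eq:bad}. Hence $T\lambda\in Z$.

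If $Z$ were non-empty, it would contain a point of the diagonal by Lemma~\ref{L:diag}. At such a point, all $f_i$ equal $A\cdot(a-p)>0$, all mixed second derivatives equal $A>0$, and $f_{ii}=0$. So $Df(v)=0$ means $\sum_iv_i=0$, and then
\[
D^2f(v,v)=A\cdot\Bigl(\bigl(\textstyle\sum_iv_i\bigr)^2-|v|^2\Bigr)<0\qquad(v\ne0).
\]
Thus $Z$ is empty.

By \eqref{eq:bdry}, $\partial\Gamma^n_f$ is the graph of $\varphi$. For $0\ne u\in\R^{n-1}$ put $v=(u,D\varphi(u))$. Differentiating $f(\lambda',\varphi(\lambda'))=0$ gives $Df(v)=0$ and
\[
f_n\,D^2\varphi(u,u)=-D^2f(v,v)>0.
\]
As $f_n>0$, the Hessian of $\varphi$ is positive-definite. The closure of $\Gamma^n_f$ is then the epigraph of a strictly convex function on $\Gamma^{n-1}_f$, so the open segment between any two of its points lies in $\Gamma^n_f$.
\end{proof}

\section{Some Applications}\label{sec:4}

Let $n\ge2$ and let $r_f$ be right-Noetherian, so that $\Gamma^n_f$ exists by Theorem~\ref{T:equiv}. Then $r_f$ is an increasing bijection from $(x_0,\infty)$ to $(0,\infty)$. We first obtain a concave operator with the same level sets as $f$ in $\Gamma^n_f$. For $f=\lambda_1\cdots\lambda_n$ it is the geometric mean. It may be compared with $f^{1/n}$, whose concavity is due to Fang--Ma \cite[Theorems 1.3 and 1.4]{FMideal}.

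\begin{fprop}
The function $\rho=r_f^{-1}\circ f$ is concave on $\Gamma^n_f$.
\end{fprop}

\begin{proof}
Fix $\lambda,\mu\in\Gamma^n_f$ and $t\in(0,1)$, and put $m=(1-t)\lambda+t\mu\in\Gamma^n_f$. Let $E$ be the set of $(\tilde\lambda,\tilde\mu)\in\Gamma^n_f\times\Gamma^n_f$ with
\[
f(\tilde\lambda)=f(\lambda),\qquad f(\tilde\mu)=f(\mu),\qquad f\bigl((1-t)\tilde\lambda+t\tilde\mu\bigr)\le f(m).
\]
The set $\Gamma^n_f$ is convex and $f$ is increasing on it in each variable, so \eqref{eq:inv} and \eqref{eq:conc} show that $T$ maps $E$ into itself. By Lemma~\ref{L:diag}, $E$ contains a diagonal pair, which must be $(\rho(\lambda)\one,\rho(\mu)\one)$. Hence $r_f\bigl((1-t)\rho(\lambda)+t\rho(\mu)\bigr)\le f(m)=r_f(\rho(m))$, and we apply $r_f^{-1}$.
\end{proof}

Second, the monotonicity in \cite[Theorem 2.1]{Lin}, an ingredient of Lin's proof, now follows from convexity. The link between the two statements is the identity below, which Lin also uses.

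\begin{fprop}
The ratio $r_fr_f''/(r_f')^2$ is non-decreasing on $(x_1,\infty)$. If $x_0>x_1$, its derivative is positive there.
\end{fprop}

\begin{proof}
We have $f(x,\dots,x,y)=r_f(x)+(y-x)r_f'(x)/n$. So for $x>x_1$,
\[
\varphi(x\one)=x-n\frac{r_f(x)}{r_f'(x)},\qquad \frac{d^2}{dx^2}\varphi(x\one)=n\frac{d}{dx}\frac{r_f(x)r_f''(x)}{r_f'(x)^2}.
\]
By Theorem~\ref{T:main} and Lemma~\ref{L:graph}, $\varphi$ is convex, and its Hessian is positive-definite when $x_0>x_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. II. Theory of stable polynomials and applications}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CJY} T. C. Collins, A. Jacob, and S.-T. Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. 8 (2020).

\bibitem{CS} T. C. Collins and G. Sz\'ekelyhidi, \emph{Convergence of the J-flow on toric manifolds}, J. Differential Geom. 107 (2017).

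\bibitem{Don} S. K. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3 (1999).

\bibitem{FLM} H. Fang, M. Lai, and X. Ma, \emph{On a class of fully nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. 653 (2011).

\bibitem{FMgarding} H. Fang and B. Ma, \emph{G\aa rding polynomials}, arXiv:2604.27755.

\bibitem{FMideal} H. Fang and B. Ma, \emph{Ideal G\aa rding polynomials}, arXiv:2607.16832.

\bibitem{FLZZ} J. Fu, X. Li, D. Zhang, and Z. Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Lin} C.-M. Lin, \emph{On the convexity of general inverse $\sigma_k$ equations}, arXiv:2209.11370. Numbering refers to the revised version.

\bibitem{LindHYM} C.-M. Lin, \emph{The deformed Hermitian--Yang--Mills equation, the Positivstellensatz, and the solvability}, Adv. Math. 433 (2023).

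\bibitem{LinSolv} C.-M. Lin, \emph{On the solvability of general inverse $\sigma_k$ equations}, arXiv:2310.05339.

\bibitem{Pin} V. P. Pingali, \emph{The deformed Hermitian Yang--Mills equation on three-folds}, Anal. PDE 15 (2022).

\bibitem{Wag} D. G. Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. 48 (2011).

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{Yuan} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006).

\end{thebibliography}

\end{document}
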